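\documentclass[leqno, 12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Commutator Leavitt Path Algebras via Cyclic Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Mesyan's classification of the Leavitt path algebras in which every element is a sum of commutators. The commutator subspace of an arbitrary Leavitt path algebra is found by writing words around a circle and cancelling letters. The classification then follows by counting the paths that leave a finite set of vertices. The same count shows that every Lie ideal of such an algebra is an ideal.

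\medskip

\noindent
\emph{Keywords:} Leavitt path algebra, commutator ring, trace, cyclic word, Lie ideal

\noindent
\emph{2020 MSC numbers:} 16S88, 16W10, 17B60.
\end{abstract}

\section{Introduction}

The Leavitt path algebra $L_K(E)$ of a directed graph $E$ over a field $K$ was defined by Abrams and Aranda Pino~\cite{AP} and, independently, by Ara, Moreno, and Pardo~\cite{AMP}. Many of its properties depend on $E$ alone, but the behavior of its commutators also involves the characteristic of $K$.

Abrams and Mesyan~\cite{AM} determined which linear combinations of vertices are sums of commutators. Mesyan did the same for arbitrary elements~\cite[Theorem 15]{M}, and went on to classify the algebras with $L_K(E)=[L_K(E),L_K(E)]$~\cite[Theorem 24]{M}. He also showed that the Lie ideals of these algebras are ideals~\cite[Theorem 27]{M}. We reprove the classification (Theorem~\ref{main}) and both of its companions (Corollary~\ref{elements} and Theorem~\ref{Lie}), for all fields and graphs, using nothing beyond the defining relations.

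The proofs in~\cite{AM} and~\cite{M} define three linear maps on a basis of the Cohn path algebra, and check case by case that they are traces. Mesyan and Va\v{s}~\cite{MV} later studied traces through graph inverse semigroups. For finite graphs without sources, the quotient by the commutator subspace is also the degree zero part of the Hochschild homology computed by Ara and Corti\~nas~\cite[Section 4]{AC} by means of crossed products. We instead define a single map on cyclic words, before the Cuntz--Krieger relations are imposed. It is then a trace by construction, and no basis of the Cohn algebra is needed. It turns out to be the direct sum of the three earlier maps, and our check of the relation (CK2) is the one in~\cite[Lemmas 9 and 13]{AM}. Rewriting of cyclic words is a known technique in conjugacy problems (see~\cite{DDM}, and~\cite{AKKM} for polycyclic monoids), and Lemma~\ref{diamond} is an instance of Newman's diamond argument~\cite{Newman}.

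The harder half of the classification is the necessity of its conditions. In~\cite{M} this takes a reduction to finite subgraphs, the structure theorem for finite-dimensional Leavitt path algebras, and the solution of a triangular linear system. We replace all three by one observation: counting the paths that leave a finite set $X$ gives a linear map that kills the relations attached to the vertices of $X$. The sufficiency argument, including the expansion of a vertex in Lemma~\ref{exit}(1), is essentially that of~\cite[Lemma 18 and Proposition 19]{M}.

In the last section we combine this map with one double commutator identity to treat Lie ideals. Double commutators already appear in~\cite[Lemma 25]{M}, where they begin a longer analysis of monomials that was later adapted by Kh\'anh~\cite{Khanh}.

\section{Definitions and Notation}

For a ring $R$ and a subset $U\subseteq R$, we write $[U,R]$ for the additive subgroup generated by the elements $[a,x]=ax-xa$ with $a\in U$ and $x\in R$. We call $R$ a \emph{commutator ring} if $R=[R,R]$. An additive subgroup $U$ with $[U,R]\subseteq U$ is a \emph{Lie ideal}. A \emph{trace} on an algebra is a linear map $T$ into a vector space such that $T(xy)=T(yx)$ for all $x,y$.

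\subsection{Graphs}

Throughout, $K$ is a field and $E$ is a directed graph with vertex set $E^0\neq\emptyset$, edge set $E^1$, and source and range maps $s,r$. There is no restriction on cardinalities. Paths are read from left to right, and vertices count as paths of length $0$. A path $p$ is \emph{closed} if $s(p)=r(p)$, and $E$ is \emph{acyclic} if it has no closed path of positive length. A vertex is \emph{regular} if it is the source of a finite, nonzero number of edges.

We say that $u$ \emph{reaches} $v$ if some path leads from $u$ to $v$. The least length of such a path is $d(u,v)$, which is $\infty$ if there is none. For $m\in\N=\{0,1,\dots\}$ put $D(u,m)=\{v\in E^0\mid d(u,v)\leq m\}$.

\subsection{Path Algebras}

Enlarge $E$ by adding, for each \emph{real} edge $e\in E^1$, a \emph{ghost} edge $e^*$ from $r(e)$ to $s(e)$. Paths in the enlarged graph will be called \emph{words}, and their edges \emph{letters}; the term \emph{path} is reserved for $E$ itself. For a path $p=e_1\dots e_n$ let $p^*=e_n^*\dots e_1^*$, and for a vertex $v$ let $v^*=v$.

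\begin{definition}
Let $P$ be the $K$-algebra that has the words as a basis, the product of two words being their concatenation if the endpoints match and $0$ otherwise. The \emph{Cohn path algebra} $C$ is the quotient of $P$ by the relations

\smallskip
(CK1) \ $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E^1$.
\smallskip

\noindent The \emph{Leavitt path algebra} $L=L_K(E)$ is the quotient of $C$ by the relations

\smallskip
(CK2) \ $g_v=0$ for regular $v\in E^0$, where $g_v=v-\sum_{s(e)=v}ee^*$. \hfill $\Box$
\end{definition}

Three consequences of (CK1) will be used. First, $C$ and $L$ are spanned by the elements $pq^*$, where $p,q$ are paths with $r(p)=r(q)$. Second, $q^*p$ equals $t$ if $p=qt$ for a path $t$, equals $t^*$ if $q=pt$, and is $0$ otherwise. Third, $g_ve=0=e^*g_v$ in $C$ for every $e\in E^1$. Note also that each element of $L$ is fixed, on both sides, by some finite sum of distinct vertices.

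\section{Sums of Commutators}

Rotating a closed word $\alpha\beta$ to $\beta\alpha$ does not change its class modulo commutators. We therefore apply (CK1) to words written around a circle.

\begin{definition}
A \emph{cyclic word} is a closed word taken up to rotation. A \emph{pair} in it is an occurrence of a ghost letter $e^*$ followed immediately, around the circle, by a real letter $f$. To \emph{cancel} the pair is to replace it by $\delta_{e,f}\,r(e)$. Thus if $e\neq f$ the result is $0$, and if $e=f$ the two letters are deleted, leaving the vertex $r(e)$ when there are no other letters. A cyclic word without pairs is \emph{reduced}. \hfill $\Box$
\end{definition}

A cyclic word with letters of both kinds contains a pair. So the reduced ones are the vertices and the rotation classes of the words $c$ and $c^*$, where $c$ is a closed path of positive length.

\begin{lemma}\label{diamond}
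Starting from a cyclic word, cancel pairs until either $0$ or a reduced cyclic word is reached. The result does not depend on the choices made.
\end{lemma}

\begin{proof}
We use induction on the length. A ghost letter can be paired only with its successor, and a real letter only with its predecessor, so two different pairs share no letter. Hence, after either is cancelled, the other can still be cancelled (with the convention that $0$ stays $0$), and both orders give the same outcome $\omega$. By the inductive hypothesis, every process that begins with either pair ends with the result obtained from $\omega$.
\end{proof}

\begin{definition}
Let $V$ be the $K$-vector space with one basis vector $\epsilon_\omega$ for each reduced cyclic word $\omega$. Let $V_0$ be the span of the $\epsilon_v$ with $v\in E^0$, and let $W\subseteq V_0$ be the span of the vectors
$$B_v=\sum_{s(e)=v}\epsilon_{r(e)}-\epsilon_v \qquad (v \text{ regular}).$$
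Define a linear map $T:P\to V$ on words as follows. If $\alpha$ is closed and cancels to the reduced cyclic word $\omega$, then $T(\alpha)=\epsilon_\omega$. In all other cases $T(\alpha)=0$. \hfill $\Box$
\end{definition}

\begin{theorem}\label{quotient}
The map $T$ induces an isomorphism $L/[L,L]\to V/W$.
\end{theorem}

\begin{proof}
Let $\alpha,\beta$ be words. The product $\alpha\beta$ is a closed word exactly when $\beta\alpha$ is, and then they give the same cyclic word. So $T$ is a trace on $P$. Also
$$T(\alpha e^*f\beta)=\delta_{e,f}\,T(\alpha\, r(e)\beta),$$
since Lemma~\ref{diamond} allows us to cancel the displayed pair first. (If $\alpha e^*f\beta$ is not a closed word, both sides vanish.) So $T$ passes to a trace on $C$.

Because $T$ is a trace, the image under $T$ of the ideal of $C$ generated by $g_v$ is spanned by the vectors $T(pq^*g_v)=T(q^*g_vp)$. Here $q^*g_vp=0$ unless $p=q=v$, and $T(g_v)=-B_v$. Thus $T$ induces a trace $L\to V/W$, and hence a linear map $L/[L,L]\to V/W$.

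In the other direction, send $\epsilon_\omega$ to the class of $\omega$ in $L/[L,L]$. This kills each $B_v$, since $v=\sum_{s(e)=v}ee^*$ is congruent to $\sum_{s(e)=v}e^*e=\sum_{s(e)=v}r(e)$. The two maps are mutually inverse. Indeed, $T(\omega)=\epsilon_\omega$ for reduced $\omega$; rotation and cancellation preserve the class of a closed word; and a word $\alpha$ that is not closed is the commutator $[s(\alpha),\alpha]$.
\end{proof}

In coordinates, this is Mesyan's description of the commutator subspace.

\begin{corollary}[Theorem 15 in~\cite{M}]\label{elements}
Let $\mu=\sum_i k_ip_iq_i^*\in L$, where $k_i\in K$ and $p_i,q_i$ are paths with $r(p_i)=r(q_i)$. Then $\mu\in[L,L]$ if and only if the following hold, with $\gamma$ ranging over the rotation classes of closed paths of positive length.
\begin{enumerate}
\item[$(1)$] The sum of the $k_i\epsilon_{r(p_i)}$ with $p_i=q_i$ lies in $W$.
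\item[$(2)$] For each $\gamma$, the sum of the $k_i$ with $p_i=q_ic$ for some $c\in\gamma$ is $0$.
\item[$(3)$] For each $\gamma$, the sum of the $k_i$ with $q_i=p_ic$ for some $c\in\gamma$ is $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $T(p_iq_i^*)=T(q_i^*p_i)$, and $q_i^*p_i$ is $r(p_i)$, $c$, or $c^*$ in the three listed situations, and $0$ otherwise. Since $W\subseteq V_0$, the conditions say that $\sum_i k_iT(p_iq_i^*)\in W$.
\end{proof}

\section{Commutator Rings}

To decide whether a vertex is a sum of commutators, we follow the paths from it until they leave a finite set.

\begin{definition}
Let $E$ be acyclic, and let $X$ be a finite set of regular vertices. For $v\in E^0$, let $Q_X(v)$ be the set of paths $q$ such that $s(q)=v$, every edge of $q$ has its source in $X$, and $r(q)\notin X$. Such paths have at most $|X|$ edges, so $Q_X(v)$ is finite. Define a linear map $N_X:V_0\to V_0$ by
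$$N_X(\epsilon_v)=\sum_{q\in Q_X(v)}\epsilon_{r(q)}.$$
Its coefficients count, in $K$, the paths of $Q_X(v)$ with a given range. \hfill $\Box$
\end{definition}

Sorting paths by their first edge gives
\begin{equation}\tag{$*$}\label{rec}
Q_X(v)=\{v\} \ \text{ if } v\notin X, \qquad Q_X(v)=\bigsqcup_{s(e)=v}e\,Q_X(r(e)) \ \text{ if } v\in X.
\end{equation}

\begin{lemma}\label{exit}
Let $E$ be acyclic, and let $v\in E^0$.
\begin{enumerate}
\item[$(1)$] For every finite set $X$ of regular vertices, $Q_X(v)\neq\emptyset$ and $v=\sum_{q\in Q_X(v)}qq^*$ in $L$.
\item[$(2)$] If $v\in[L,L]$, then there is a finite set $X_v$ of regular vertices such that $N_X(\epsilon_v)=0$ for every finite set $X\supseteq X_v$ of regular vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the number of vertices of $X$ that $v$ reaches. The case $v\notin X$ is trivial. If $v\in X$, then the range of each edge leaving $v$ reaches fewer vertices of $X$, as it does not reach $v$. Now apply~\eqref{rec} and $v=\sum_{s(e)=v}e\,r(e)\,e^*$.

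(2) By Theorem~\ref{quotient}, $\epsilon_v$ is a linear combination of the $B_x$, for $x$ in some finite set $X_v$ of regular vertices. By~\eqref{rec}, $N_X(B_x)=0$ whenever $x\in X$.
\end{proof}

The classification is now within reach.

\begin{theorem}[Theorem 24 in~\cite{M}]\label{main}
For any field $K$ and graph $E$, the algebra $L=L_K(E)$ is a commutator ring if and only if all of the following hold.
\begin{enumerate}
\item[$(1)$] The graph $E$ is acyclic.
\item[$(2)$] Every vertex of $E$ is regular.
\item[$(3)$] The field $K$ has positive characteristic.
\item[$(4)$] Every $u\in E^0$ admits an $m\in\N$ with this property: whenever $d(u,w)=m+1$, the characteristic of $K$ divides the number of paths $e_1\dots e_k$ from $u$ to $w$ with $s(e_2),\dots,s(e_k)\in D(u,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1)--(3), the set $D(u,m)$ is finite, and an edge leaving it ends at distance exactly $m+1$ from $u$. So the paths counted in (4), as $w$ varies, are precisely those in $Q_{D(u,m)}(u)$. The property required of $m$ is therefore that $N_{D(u,m)}(\epsilon_u)=0$.

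Suppose that (1)--(4) hold. Given $u$, take $X=D(u,m)$ with $m$ as in (4). Then $\sum_{q\in Q_X(u)}q^*q=\sum_{q\in Q_X(u)}r(q)=0$, so Lemma~\ref{exit}(1) gives $u=\sum_{q\in Q_X(u)}[q,q^*]$. By (1) we have $V=V_0$, so the vertices span $L/[L,L]$ by Theorem~\ref{quotient}. Hence $L=[L,L]$.

Conversely, suppose that $L=[L,L]$. Then $V=W\subseteq V_0$ by Theorem~\ref{quotient}, which gives (1). Let $u$ be any vertex, and take $X_u$ as in Lemma~\ref{exit}(2), so that $N_{X_u}(\epsilon_u)=0$. If $u\notin X_u$, this equation would read $\epsilon_u=0$. So $u\in X_u$ is regular, which gives (2). Moreover, $N_{X_u}(\epsilon_u)$ is a nonempty sum of basis vectors, and such a sum cannot vanish in characteristic $0$. This gives (3).

Finally, choose $m$ so that $D(u,m)$ contains every vertex of $X_u$ that $u$ reaches, and put $X=X_u\cup D(u,m)$. A path starting at $u$ meets $X$ exactly where it meets $D(u,m)$. Hence $N_{D(u,m)}(\epsilon_u)=N_X(\epsilon_u)=0$, which gives (4).
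\end{proof}

\section{Ideals and Lie Ideals}

Every ideal of $L$ is a Lie ideal, and is also a $K$-subspace because $L$ has local units. We finish with the converse for commutator rings. Lie ideals are not assumed here to be $K$-subspaces.

\begin{theorem}[Theorem 27 in~\cite{M}]\label{Lie}
If $L=L_K(E)$ is a commutator ring, then every Lie ideal $U$ of $L$ is an ideal, and $[U,L]=U$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $E$ is acyclic and all its vertices are regular. Fix $a\in U$, and let $I=LaL$ be the ideal it generates. Since $a\in I$ and $[U,L]\subseteq U$, both claims will follow once we show that $I\subseteq[U,L]$.

Let $u\neq w$ be vertices with $wa=0$. For $x\in uL$ and $y\in Lw$ we have $ya=0=yx$, and so $xay=[x,[a,y]]\in U$. Thus $uIw\subseteq U$.

As $I=\sum_{u,v\in E^0}uIv$, it suffices to consider an element $b\in uIv$. Write $b=\sum_ik_ip_it_i^*$, where $k_i\in K$, $s(p_i)=u$, $s(t_i)=v$, and $r(p_i)=r(t_i)$. Choose a finite set $X\subseteq E^0$ containing $u$, the finitely many vertices $w$ with $wa\neq0$, all vertices on the paths $p_i$ and $t_i$, and the sets $X_{r(p_i)}$ of Lemma~\ref{exit}(2). With $q$ ranging over $Q_X(v)$, Lemma~\ref{exit}(1) gives
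$$b=\sum_q bqq^*=\sum_q[bq,q^*]+\sum_q q^*bq.$$
Each $bq$ lies in $uI\,r(q)\subseteq U$, because $r(q)\notin X$. It remains to show that $\sum_q q^*p_it_i^*q=0$ for each $i$.

Since $r(q)\notin X$, the path $q$ is not an initial segment of $p_i$ or of $t_i$. So $q^*p_it_i^*q=0$ unless $p_i$ and $t_i$ are both initial segments of $q$. This forces $p_i=t_i$, as they have the same range and $E$ is acyclic. When $p_i=t_i$, the paths $q$ that begin with $p_i$ are the $p_iz$ with $z\in Q_X(r(p_i))$. The sum is then $\sum_z r(z)$, which is $0$ because $N_X(\epsilon_{r(p_i)})=0$.
\end{proof}

\end{document}
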